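\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\hol}{\mathcal{O}}

\begin{document}

\title[Real Du Val surfaces of any Kodaira dimension]{Real Du Val surfaces of any Kodaira dimension and threefolds fibred by rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $W\to X$ be a real smooth projective threefold fibred by rational curves, with $W(\R)$ orientable. Let $k$ be the number of multiple Seifert fibres, or of lens space summands other than $\PP^3(\R)$, of a component of $W(\R)$. Catanese and Mangolte proved that $k\le4$ when $X$ is geometrically rational. We remove the rationality assumption. The bound $4$, and Koll\'ar's inequality for the multiplicities, hold as soon as $p_g(X)=0$ and the first homology has no $2$-torsion. For arbitrary $X$ we prove $k\le 6p_g+6$. This is attained for $p_g=0$ and $p_g=1$, and $k=5p_g+6$ occurs for every $p_g\ge2$.

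These results follow from the same bounds for the singular points on a real component of a Du Val surface.
\end{abstract}

\maketitle

\tableofcontents

\section*{INTRODUCTION}

Some restrictions on the real locus of an algebraic surface were first found for rational surfaces, through their classification, and turned out to depend on much coarser invariants. Comessatti's theorem is the basic example. It says that an orientable real component of a smooth geometrically rational surface is a sphere or a torus, and the Hodge index theorem shows that only the vanishing of $p_g$ matters.

Koll\'ar's work on real threefolds \cite{Ko99} leads to a similar problem for singular surfaces. Let $X$ be a real projective surface with Du Val singularities, and let $M$ be a connected component of the topological normalization $\overline{X(\R)}$. Let $\PPP_X$ be the set of real singular points, from which we remove the points of type $A^-$ that are not globally separating (see Section~\ref{sec:smooth} for the definitions). Call \emph{marked} the points of $M$ lying over $\PPP_X$, and let $m(M)$ be their number. For a marked point $b$ over $x$, put
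$$
n(b):=\begin{cases}\mu+1&\text{if $x$ is of type $A^+_\mu$ and $b$ is its only preimage in $M$,}\\ 2&\text{otherwise.}\end{cases}
$$

For geometrically rational surfaces, Catanese and Mangolte \cite{CM08} proved that $m(M)\le4$, improving Koll\'ar's bound $6$. In \cite{CM09} they proved the inequality $\sum(1-1/n(b))\le2$ suggested by Koll\'ar, the sum being over the points of the first kind above. Both proofs reduce to conic bundles and Del Pezzo surfaces. In nonnegative Kodaira dimension the only general bound we know of is $m(M)\le8\chi(\hol_X)$, which follows from Miyaoka's inequality \cite{Mi84} and ignores the real structure.

Our first result replaces rationality by a homological condition. It applies, for instance, to all simply connected surfaces with $p_g=0$, including those of general type.

\begin{teo}\label{teo:four}
Let $X$ be a real Du Val surface with $p_g=0$, and $M$ a component of $\overline{X(\R)}$. Assume that $H_1(X(\C),\Z)$ has no $2$-torsion, or that $M$ is orientable. Then
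$$
m(M)\le4\qquad\text{and}\qquad\sum_{b\ \mathrm{marked}}\Bigl(1-\frac1{n(b)}\Bigr)\le2 .
$$
\end{teo}

The second result has no hypothesis on the surface.

\begin{teo}\label{teo:all}
For every real Du Val surface $X$ and every component $M$ of $\overline{X(\R)}$,
$$
m(M)\le 6p_g(X)+6 .
$$
\end{teo}

\begin{teo}\label{teo:ex}
There are real surfaces, all of whose singular points are globally separating nodes with a branch on one component $M$, of the following kinds:
\begin{enumerate}
\item an Enriques surface with $m(M)=6$;
\item a K3 surface with $m(M)=12$;
\item for each $p_g\ge2$, an elliptic surface with $m(M)=5p_g+6$.
\end{enumerate}
\end{teo}

Thus neither the condition on $p_g$ nor the one on torsion can be dropped from Theorem~\ref{teo:four}, and Theorem~\ref{teo:all} is optimal for $p_g\le1$. For $p_g\ge2$ the optimal bound lies between $5p_g+6$ and $6p_g+6$; we do not determine it.

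We turn to the application. Let $W\to X$ be a real smooth projective threefold fibred by rational curves, with $W(\R)$ orientable. Write a component $N$ of $W(\R)$ as $N'\#^a\PP^3(\R)\#^b(S^1\times S^2)$ with $a+b$ maximal. By \cite[Theorem~1.1]{Ko99}, $N'$ is Seifert fibred or is a connected sum of lens spaces. As in \cite{CM09}, let $k(N)$ be the number of multiple fibres, or of lens spaces. Let $n_1,\dots,n_{k(N)}$ be their multiplicities, or the orders of their fundamental groups.

\begin{cor}\label{cor:three}
We have $k(N)\le6h^{2,0}(W)+6$. If $h^{2,0}(W)=0$ and $H_1(W(\C),\Z)$ has no $2$-torsion, then $k(N)\le4$ and $\sum(1-1/n_l)\le2$. The values $k(N)=6$, $12$ and $5h^{2,0}+6$ occur for $h^{2,0}=0$, $h^{2,0}=1$ and $h^{2,0}\ge2$ respectively.
\end{cor}

The proofs take place in the quotient by complex conjugation of a topological smoothing of $X$. The use of such quotients goes back to Arnold; see \cite{DK00}, and \cite{Fi99} for singular surfaces. When $p_g=0$ the quotient is negative definite, and the number $4$ comes from an inequality of Levine, Ruberman and Strle \cite{LRS15} for nonorientable surfaces in definite $4$-manifolds. For general $p_g$ we combine an inequality of Arnold's type with even sets of nodes, used as in \cite{Be80}.

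Section~\ref{sec:smooth} constructs the smoothing and Section~\ref{sec:zero} proves Theorem~\ref{teo:four}. The proof of Theorem~\ref{teo:all} occupies Sections~\ref{sec:gen} and~\ref{sec:ell}. Section~\ref{sec:ex} gives the examples, and Section~\ref{sec:3fold} treats threefolds.

\section{Real Du Val surfaces and their smoothings}\label{sec:smooth}

Surfaces are projective and geometrically irreducible. We write $S\to X$ for the minimal resolution, $\sigma$ for complex conjugation, and $e(\cdot)$ for the topological Euler number. The numbers $p_g$, $q$, $\chi=\chi(\hol)$, $K^2$ and
$$h:=h^{1,1}=10\chi-K^2+2q$$
are those of $S$.

A real singular point is of type $A^\pm_\mu$ if it is equivalent to $x^2\pm y^2=z^{\mu+1}$. The types $A_1^+$ and $A_1^-$ coincide, and we call such a point a node. We discard the isolated points of $X(\R)$. The \emph{topological normalization} $\overline{X(\R)}$ is the closed surface obtained by replacing each singular point by one point for each component of a small punctured neighbourhood. These points are its \emph{branches}. A point with two branches is \emph{globally separating} if they lie on different components of $\overline{X(\R)}$.

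\begin{lem}[{\cite[Th.~9.6, Cor.~9.7]{Ko99}}]\label{lem:mmp}
A birational extremal contraction of a real Du Val surface yields a Du Val surface and preserves the collection of numbers $m(M)$.
\end{lem}

So, to bound $m(M)$ in nonnegative Kodaira dimension, we may assume that $K_X$ is nef.

\begin{df}
A \emph{bridge} is a $\sigma$-invariant embedded sphere of self-intersection $-2$ which meets the real locus transversally in exactly two points.
\end{df}

The name is borrowed from Finashin and Kharlamov \cite{FK21}. The model is the vanishing cycle of the smoothing of a node whose real part is a two-sheeted hyperboloid.

\begin{lem}\label{lem:local}
Every real Du Val point has a real Milnor fibre whose real part consists of one disc for each branch and of some spheres, with the following properties.
\begin{enumerate}
\item For $A^-_\mu$ with $\mu$ odd, a bridge joins the two discs.
\item If the point is not of type $A^-$, there are disjoint bridges, one for each disc, joining that disc to one of the spheres.
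\item For $A^+_\mu$, these bridges belong to a chain of $\mu$ spheres, alternately bridges and real spheres. The chain begins at a disc, ends at the other disc if $\mu$ is odd, and does not meet the discs otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
An isolated real point $x^2+y^2+z^{2n}=0$ has a smoothing without real points.

For $A^+_\mu$ take $x^2+y^2=P(z)$, with $P$ monic of degree $\mu+1$ and with small distinct real roots. A bounded interval where $P\ge0$ carries a real sphere. A bounded interval where $P\le0$ carries the bridge $x,y\in i\R$.

Write $A_\mu^-$ as $z^2=x^2+y^{\mu+1}$. For $\mu$ even, add $\varepsilon y$ on the right. For $\mu$ odd, add $\varepsilon y^2+\varepsilon'$, where $0<\varepsilon'\ll\varepsilon$.

For the point $D_4^-$, which has three branches, take $z^2=xy(\varepsilon-x-y)-\varepsilon'$. The triangle gives a sphere and its corners give three bridges.

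Every other point is $z^2=f(x,y)$ with $f$ in the table below. We first deform it as indicated, with $\varepsilon>0$.
$$
\begin{array}{l|l|l}
f&\text{deformation}&\text{new point}\\ \hline
x^2y+y^{\mu-1}&f-\varepsilon x^2&A^+_{\mu-2}\\
x^2y-y^{\mu-1},\ \mu\text{ even}&f-\varepsilon y^3&D_4^-\\
x^2y-y^{\mu-1},\ \mu\text{ odd}&f-\varepsilon y^2&A_3^+\\
x^3\pm y^4,\ \ x^3+y^5&f-\varepsilon y^2&A_2^+\\
x^3+xy^3&f-\varepsilon x^2&A_5^+
\end{array}
$$
In each case the deformed real curve is a union of arcs which run from the origin to infinity and meet only at the origin, and it has as many positive sectors as $f=0$. So the normalized real locus still consists of one disc per branch, and each disc carries exactly one branch of the new point. We then smooth the new point as above.
\end{proof}

A point has at most three branches, and three occur only for $D_\mu$ with $\mu$ even.

Replace a neighbourhood of each real singular point by this Milnor fibre, and do the same equivariantly at the nonreal singular points. We obtain a closed almost complex $4$-manifold $\Sigma$ with an antilinear involution $\sigma$. By simultaneous resolution, $\Sigma$ is diffeomorphic to $S(\C)$, each Milnor lattice going to the corresponding lattice of exceptional curves. No global algebraic smoothing of $X$ is needed.

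The fixed surface $F$ of $\sigma$ consists of $\overline{X(\R)}$ and of the spheres of Lemma~\ref{lem:local}, which we call \emph{local spheres}. Each marked point of $M$ gives a bridge from $M$ to a \emph{different} component of $F$. These $m(M)$ bridges are disjoint, and we call them the \emph{bridges of $M$}.

The quotient $Y:=\Sigma/\sigma$ is a smooth closed oriented $4$-manifold containing $F$.

\begin{lem}\label{lem:Y}
We have $b_1(Y)=q$, $b_2^+(Y)=p_g$ and $2b_2^-(Y)=h-2+e(F)$. A component $F_j$ of $F$ has normal Euler number $-2e(F_j)$ in $Y$. The image of a bridge is a sphere of self-intersection $-1$ meeting $F$ transversally in two points.
\end{lem}

\begin{proof}
The real cohomology of $Y$ is the invariant part of that of $\Sigma$. The latter is, equivariantly, the sum of $H^*(X(\C),\R)$ and of the negative definite Milnor lattices. On $H^*(X(\C),\C)$ the involution exchanges $H^{i,j}$ and $H^{j,i}$, and it reverses an ample class. This gives $b_1$ and $b_2^+$. The Lefschetz formula gives $2b_2(Y)=b_2(S)-2+e(F)$, hence $b_2^-$.

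The surface $F_j$ is totally real in $\Sigma$, so its normal Euler number there is $-e(F_j)$. Passing to $Y$ doubles this number and halves the self-intersection of a bridge.
\end{proof}

\section{Surfaces of geometric genus zero}\label{sec:zero}

In this section we work under the hypotheses of Theorem~\ref{teo:four}. Then $Y$ is negative definite. By Donaldson's theorem \cite{Do87}, which holds for any fundamental group, $H_2(Y,\Z)/\mathrm{torsion}$ has a basis $E_1,\dots,E_r$ with $E_i\cdot E_j=-\delta_{ij}$.

Either hypothesis implies that $[M]\in H_2(\Sigma,\Z/2)$ has an integral lift. Hence $[M]\in H_2(Y,\Z/2)$ has an integral lift $v$, and we may take all its coordinates equal to $0$ or $1$. Let $\ell=-v^2$ be the number of nonzero coordinates.

We need two results from Heegaard Floer theory. Let $Q_{g,\epsilon}$ be the boundary of the disc bundle $P_{g,\epsilon}$, with oriented total space and Euler number $\epsilon$, over $\#^g\PP^2(\R)$. It has $b_1=g-1$ and standard $HF^\infty$.
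\begin{itemize}
\item If a torsion spin$^c$ structure $\mathfrak t$ on $Q_{g,\epsilon}$ does not extend over $P_{g,\epsilon}$, then $4d_{\rm bot}(Q_{g,\epsilon},\mathfrak t)\le\epsilon+2$ \cite[Theorem~5.1]{LRS15}.
\item Let $Z$ be a negative semidefinite $4$-manifold with $b_1(Z)=0$, whose boundary $Q$ has standard $HF^\infty$. If a spin$^c$ structure $\mathfrak s$ on $Z$ is torsion on $Q$, then $c_1(\mathfrak s)^2+b_2^-(Z)\le4d_{\rm bot}(Q,\mathfrak s|_Q)+2b_1(Q)$ \cite[Theorem~9.15]{OS03}.
\end{itemize}

\begin{prop}\label{prop:weight}
We have $\ell\le4$.
\end{prop}

When $H_1(Y,\Z)=0$ and $M$ is nonorientable, this is a case of \cite[Theorem~10.1]{LRS15}. We follow the same method and check that only the existence of $v$ is needed.

\begin{proof}
If $M$ is orientable, its integral class has $\ell$ odd coordinates and square $-2e(M)\ge-4$. So let $M=\#^g\PP^2(\R)$, and assume $\ell>0$.

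Do surgery on circles disjoint from $M$ which represent a basis of $H_1(Y,\Z)/\mathrm{torsion}$. Removing these circles does not change $H_2$, with coefficients $\Z$ or $\Z/2$, and the surgery preserves the intersection lattice. So we may assume $b_1(Y)=0$.

Let $P$ be a tubular neighbourhood of $M$, and $Z$ the closure of its complement. By Lemma~\ref{lem:Y}, $\partial Z=Q_{g,4-2g}$. Since $H_2(P,\Z)=0$ and $H_1(\partial P,\Q)\cong H_1(P,\Q)$, we have $b_1(Z)=b_2^+(Z)=0$ and $b_2^-(Z)=r$.

View $v$ as a cohomology class. Its reduction modulo $2$ vanishes on $Z$, so $v|_Z=2\alpha$ for some $\alpha\in H^2(Z,\Z)$. Choose a spin$^c$ structure $\mathfrak s_0$ on $Y$ with $c_1(\mathfrak s_0)=-\sum E_i$ modulo torsion, and put $\mathfrak s=\mathfrak s_0|_Z+\alpha$. Then $c_1(\mathfrak s)$ is the restriction of $c_1(\mathfrak s_0)+v$. As $H^2(P,\Q)=0$, this class is torsion on $\partial Z$ and $c_1(\mathfrak s)^2=\ell-r$.

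Suppose that $\mathfrak s|_{\partial Z}$ extends over $P$. Then $\alpha$ extends to a class $\tilde\alpha$ on $Y$, and $v-2\tilde\alpha$ comes from $H^2(Y,Z;\Z)\cong H_2(M,\Z)=0$. This contradicts $\ell>0$. The two quoted results therefore give
$$
\ell\le(4-2g+2)+2(g-1)=4.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:four}]
Put $m=m(M)$. The bridges of $M$ give orthogonal classes of square $-1$, so we may assume that they are $E_1,\dots,E_m$. Each meets $M$ once, so each occurs in $v$. Hence $m\le\ell\le4$.

Let $n_1,\dots,n_m$ be the corresponding numbers $n(b)$. The second inequality is clear if $m\le2$, or if all $n_i$ equal $2$. Assume that we are in neither case.

For each $i$, Lemma~\ref{lem:local}(3) gives a chain $C_{i,1}=E_i,\ C_{i,2},\dots,C_{i,n_i-1}$ of spheres in $Y$, with self-intersections $-1,-4,-1,\dots$; if $n_i=2$, the chain is just $E_i$. The chains are disjoint, and only their first members meet $M$.

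If $n_i\ge3$, then $C_{i,2}\cdot v$ is even, while $C_{i,2}\cdot(E_1+\dots+E_m)=\pm1$. So $\ell>m$. It follows that $m=3$ and, say, $v=E_1+E_2+E_3+E_4$.

Every $C_{i,j}$ has all its coordinates in $\{0,\pm1\}$: those of square $-4$ meet a $(-1)$-sphere once, so they have a coordinate $\pm1$. Since $C_{i,j}\cdot v$ is even for $j\ge2$, we get $C_{i,2}\cdot E_4=\pm1$, and $C_{i,j}\cdot E_4=0$ for $j\ge3$. We can therefore choose the signs in $v'=\pm E_1\pm E_2\pm E_3+E_4$ so that $v'\cdot C_{i,j}=0$ for all $i$ and all $j\ge2$.

Rescale $v'$ and the $C_{i,j}$ to have square $-2$. After changes of sign, their Gram matrix is that of the star-shaped diagram $T_{n_1,n_2,n_3}$. This matrix is negative semidefinite, which means that $\sum1/n_i\ge1$.
\end{proof}

\section{Surfaces of Kodaira dimension 0 or 2}\label{sec:gen}

The goal of this section is the following case of Theorem~\ref{teo:all}.

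\begin{prop}\label{prop:gen}
If $K_X$ is nef and $X$ has Kodaira dimension $0$ or $2$, then $m(M)\le6p_g+6$.
\end{prop}

Suppose the contrary, and fix $k:=6p_g+7\ge6\chi+1$ bridges $\delta_i$ of $M$, with images $E_i\subset Y$.

Miyaoka's inequality \cite{Mi84} reads
$$\sum_x\Bigl(\mu_x+1-\frac1{|G_x|}\Bigr)\le12\chi-\frac43K^2,$$
where $\mu_x$ is the Milnor number and $G_x$ the local fundamental group. Each summand is at least $3/2$ times the number of marked points of $M$ over $x$. Hence
\begin{equation}\label{eq:miy}
8K^2\le18\chi-9 .
\end{equation}
So $S$ is a K3 surface, an Enriques surface, or of general type.

\subsection*{Counting homology classes}

Let $F_j$ be the components of $F$ other than $M$. Let $k_j$ be the number of chosen bridges ending on $F_j$, so that $\sum k_j=k$. Call $F_j$ \emph{small} if it is a sphere and $k_j\le3$. Let $s$ be the number of small components, and $o$ the number of odd $k_j$. Let $t$ and $t_Y$ be the $2$-ranks of the torsion of $H_1(\Sigma,\Z)$ and of $H_1(Y,\Z)$. Finally put $\beta=b_2^-(Y)-k$.

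Lemma~\ref{lem:Y} gives
\begin{equation}\label{eq:lef}
2k+2\beta=h-2+e(M)+\sum e(F_j).
\end{equation}
Project the classes of the spheres $F_j$ orthogonally to all the $E_i$. The projections are mutually orthogonal and have squares $k_j-4$, so
\begin{equation}\label{eq:arn}
s\le\beta .
\end{equation}

Now let $f_j\in H_2(Y,\Z/2)$ be the sum of $[F_j]$ and of the $E_i$ meeting $F_j$. The $f_j$ lie in the orthogonal complement of the $E_i$, a nondegenerate space of dimension $\beta+p_g+2t_Y$. They are mutually orthogonal, and $f_j^2\equiv k_j$. So the $f_j$ with $k_j$ even span an isotropic subspace, whose dimension $\rho$ satisfies
\begin{equation}\label{eq:two}
o+2\rho\le\beta+p_g+2t_Y .
\end{equation}

\begin{lem}\label{lem:rel}
The linear relations among the classes $[F_j]\in H_2(Y,\Z/2)$ form a space of dimension at most $q+t-t_Y$.
\end{lem}

\begin{proof}
With coefficients $\Z/2$ there is an exact sequence
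$$0\to H^1(Y)\to H^1(Y\setminus F)\to H_2(F)\to H_2(Y).$$
The pull-back of a class in $H^1(Y\setminus F)$ vanishes on the meridians of $F$ in $\Sigma$, so it extends to $\Sigma$. The kernel of this pull-back is generated by the class of the covering. Hence $\dim H^1(Y\setminus F)\le1+2q+t$, while $\dim H^1(Y)=q+t_Y$. Finally, the relation $[F]=0$ involves $M$, so it is not among those we count.
\end{proof}

\begin{lem}\label{lem:first}
We have $3k+\beta+2(2-e(M))\le2h+p_g+2q+2t$.
\end{lem}

\begin{proof}
Write $[\,\cdot\,]$ for the indicator of a condition. Every $F_j$ satisfies
$$2e(F_j)\le k_j+2[F_j\text{ small}]+[k_j\text{ odd}]+2[k_j=0].$$
If $k_j=0$ then $f_j=[F_j]$, so by Lemma~\ref{lem:rel} at most $\rho+q+t-t_Y$ of the $k_j$ vanish. Summing, and using \eqref{eq:arn} and \eqref{eq:two}, we get $2\sum e(F_j)\le k+3\beta+p_g+2q+2t$. Substitute this in \eqref{eq:lef}.
\end{proof}

\subsection*{Regular surfaces without 2-torsion}

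\begin{lem}\label{lem:even}
Assume $q=t=0$. Let $\sum_{j\in J}f_j=0$ be a relation of weight $w:=\sum_{j\in J}k_j>0$. Then $w\le4\chi$. Moreover $w=8$ if $S$ is a K3 surface, and $w\ge4(2\chi-K^2-3)$ if $S$ is of general type.
\end{lem}

\begin{proof}
Modulo $2$, the pull-back to $\Sigma$ sends $[F_j]$ to $0$ and $E_i$ to $\delta_i$. So the sum of the $w$ bridges concerned is divisible by $2$ in $H^2(\Sigma,\Z)$. Since $q=t=0$, there is a unique double covering of $\Sigma$ branched along these bridges, and $\sigma$ lifts to it. Its restriction outside the Milnor fibres defines a double covering $X'\to X$, \'etale outside the singular points, to which $\sigma$ lifts. Let $\iota$ be its involution.

On $S$, this covering is branched along the reduced exceptional divisor $D$ congruent modulo $2$ to the sum of the bridges. As $D$ has even degree on every curve, it is a disjoint union of $(-2)$-curves. Let $w_x\le3$ and $w'_x$ be the numbers of bridges and of components of $D$ over a point $x$. The two half-sums are congruent modulo the root lattice of $x$, so $w'_x\equiv w_x\pmod4$. Moreover $D/2$ is a shortest vector in its class. Indeed the nonzero possibilities are $n$ curves in $A_{2n-1}$, two in $D_\mu$, $n$ in $D_{2n}$, and three in $E_7$, which give the minimal norms $n/2$, $1$, $n/2$ and $3/2$. Hence $w'_x=w_x$. So $X'$ is a Du Val surface with nef canonical class, and
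$$K_{X'}^2=2K^2,\qquad\chi(\hol_{X'})=2\chi-w/4 .$$

We claim that $q(X')=0$. Choose the lift of $\sigma$ which fixes the points lying over $M$. These points form a connected set, since the covering ramifies over a point of $M$, and this set contains all the fixed points of $\iota$. Let $a\colon X'\to A$ be the Albanese map based at one of the fixed points. It is real, and $a\circ\iota=-a$ because $q=0$. So $a$ sends the fixed points of $\iota$ to $2$-torsion points of the identity component $T$ of $A(\R)$.

If $A\ne0$, then $T\neq A$, and there is an isogeny $A'\to A$ of degree $2$ which splits over $T$. The surface $X''=X'\times_AA'$ is connected. Its involution $(\iota,-1)$ fixes every point lying over a fixed point of $\iota$. The quotient of $X''$ by this involution is therefore a connected \'etale double covering of $X$, contrary to $q=t=0$. This proves the claim.

Now $\chi(\hol_{X'})=1+p_g(X')\ge\chi$, so $w\le4\chi$. If $S$ is a K3 surface, then $\chi(\hol_{X'})=2$ and $w=8$. For general type, apply Noether's inequality $K^2_{X'}\ge2\chi(\hol_{X'})-6$.
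\end{proof}

\begin{lem}\label{lem:notors}
The case $q=t=0$ does not occur.
\end{lem}

\begin{proof}
Here $k=6\chi+1$. By Lemma~\ref{lem:rel}, $t_Y=0$ and the $f_j$ with $k_j=0$ are independent. Split the set of indices with $k_j$ even as $I\sqcup I'$, where $(f_j)_{j\in I}$ is a basis of the isotropic subspace above and $I$ contains all $j$ with $k_j=0$.

Put $w'=\sum_{I'}k_j$. Expressing $\sum_{I'}f_j$ in the basis gives a relation of weight at least $w'$, so $w'\le4\chi$. Set
$$\epsilon_j=k_j+5[F_j\text{ small}]+3[k_j\text{ odd}]+6[j\in I]+k_j[j\in I']-4e(F_j).$$
Consider separately the small spheres, the other spheres, and the components with $e(F_j)\le1$. One finds that $\epsilon_j\ge0$ always, that $\epsilon_j\ge2$ for $j\in I$, and that $\epsilon_j\ge4$ when $k_j$ is even and at least $6$.

Summing, and using \eqref{eq:lef}, \eqref{eq:arn} and \eqref{eq:two}, we get $7k+\sum\epsilon_j\le4h+3p_g+w'$. Equivalently,
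$$4K^2+\sum\epsilon_j+(4\chi-w')\le5\chi-10 .$$
With Noether's inequality this leaves $(\chi,K^2)=(2,0)$, $(3,1)$ and $(4,2)$. In these cases $\sum\epsilon_j+(4\chi-w')$ is at most $0$, $1$ and $2$ respectively.

Hence $I'\neq\emptyset$, and every even $k_j$ is at most $4$. Moreover $I$ is empty in the first two cases and has at most one element in the third. Expressing a single $f_j$, $j\in I'$, in the basis gives a relation of positive weight at most $4$, $4$ and $8$ respectively. But Lemma~\ref{lem:even} requires weight at least $8$, $8$ and $12$.
\end{proof}

\subsection*{The remaining surfaces}

We use three facts on minimal surfaces of general type.
\begin{enumerate}
\item[(a)] If $q>0$ and $K^2<8\chi/3$, the Albanese map is a fibration of genus $2$ over a curve, and $K^2\ge2\chi$. This follows from the Severi inequality \cite{Pa05} and the slope inequality \cite{Xi87}.
\item[(b)] If $K^2<3\chi$ and no finite \'etale covering is irregular, the algebraic fundamental group has order at most $9$ \cite{MP07}.
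\item[(c)] Suppose that $K^2=2p_g-4$. If $p_g=3$, the canonical map presents the canonical model as a double plane. If $p_g=5$ or $7$, the unique ruling of the canonical image induces a fibration of genus $2$ over $\PP^1$ \cite{Ho76}.
\end{enumerate}
Observe also that no nontrivial finite group acts freely on a fibre of a genus $2$ fibration, since such a fibre has $\chi(\hol)=-1$.

\begin{proof}[Proof of Proposition~\ref{prop:gen}]
Suppose first that $S$ has an irregular \'etale covering. Then $S$ is of general type. Take an irregular Galois \'etale covering whose group $G$ maps onto $H_1(S,\Z/2)=(\Z/2)^{2q+t}$. By \eqref{eq:miy} and (a), it has an Albanese fibration of genus $2$, and $K^2\ge2\chi$. By the observation, $G$ acts freely on the base. The quotient curve has genus at most $q$ and its fundamental group maps onto $G$, so $t=0$. Lemma~\ref{lem:first} now gives
$$18p_g+21=3k\le16\chi+6q+p_g\le17p_g+16,$$
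which is absurd.

So $q=0$, and $1\le t\le3$ by (b) and Lemma~\ref{lem:notors}. Lemma~\ref{lem:first} becomes
\begin{equation}\label{eq:tors}
2K^2+\beta+2(2-e(M))\le3\chi-4+2t .
\end{equation}
If $S$ is of general type, Noether's inequality on the covering of degree $2^t$ gives $K^2\ge2\chi-6/2^t$. For $t=3$ we get $K^2\ge2\chi$; then \eqref{eq:tors} gives $\chi\le2$, while \eqref{eq:miy} gives $\chi\ge5$. For $t\le2$ the remaining triples $(t,\chi,K^2)$, including that of an Enriques surface, fall into three groups.

\emph{The triples $(1,1,0)$ and $(2,1,1)$.} Here $p_g=0$, and \eqref{eq:tors} forces $M$ to be a sphere. This contradicts Theorem~\ref{teo:four}.

\emph{The triples $(1,2,2)$ and $(2,2,3)$.} Here $p_g=1$ and $k=13$, and \eqref{eq:tors} forces $\beta=0$ and $M$ to be a sphere. Blowing down the $E_i$ turns $M$ into a sphere of square $9$ in a $4$-manifold with $b_1=0$ and $b_2=1$. So the lens space $L(9,1)$ bounds a rational homology ball. Glue this ball to the $A_8$ plumbing. Donaldson's theorem then embeds the root lattice $A_8$ in $\Z^8$, which is impossible.

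\emph{The triples $(1,2,1)$, $(1,3,3)$ and $(1,4,5)$.} The \'etale double covering of $S$ is as in (c), with $p_g=3$, $5$ or $7$, and its involution acts freely, also on the canonical model. If $p_g=3$, the induced automorphism of the plane fixes a line pointwise. This line meets the branch curve, which gives a fixed point. If $p_g=5$ or $7$, the involution preserves some fibre of genus $2$, contrary to the observation.
\end{proof}

\section{Properly elliptic surfaces}\label{sec:ell}

In this section we treat Kodaira dimension $1$ and complete the proof of Theorem~\ref{teo:all}.

\begin{prop}\label{prop:ell}
If $K_X$ is nef and $X$ has Kodaira dimension $1$, then $m(M)\le6p_g+6$.
\end{prop}

The canonical elliptic fibration $S\to B$ is real and factors through $X$. For a fibre $\Phi\subset S$, let $m(\Phi)$ be the number of marked points of $M$ on it, and put $d(\Phi)=e(\Phi)-2m(\Phi)$. Then
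\begin{equation}\label{eq:sum}
\sum_\Phi d(\Phi)=12\chi-2m(M).
\end{equation}
Call $\Phi$ \emph{special} if $d(\Phi)<0$.

For a real fibre $\Phi$, let $R_\Phi$ be the part of $\overline{X(\R)}$ over a small closed interval centred at its image. The two halves of the interval are the two \emph{sides} of $\Phi$. On each side $R_\Phi$ has at most two boundary circles.

\subsection*{Special fibres}

\begin{lem}\label{lem:special}
Let $\Phi$ be special. Then $\Phi$ is of type $I_b^*$, $d(\Phi)\ge-2$, and no path in the smooth part of $X(\R)$ crosses $\Phi$ from one side to the other. On at least one side, $R_\Phi$ is nonempty and contained in $M$. If $M$ appears on one side only, then $m(\Phi)=4$.
\end{lem}

\begin{proof}
Let $\alpha(\cdot)$ denote the maximal number of disjoint $(-2)$-curves in a configuration. By the proof of Lemma~\ref{lem:local}, $M$ has at most $\alpha(x)$ marked points over a singular point $x$. Equality holds only for a globally separating node with a branch on $M$, and for $A_2^+$, $A_3^+$ or $D_4^-$ with all branches on $M$.

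In Kodaira's list $2\alpha(\Phi)\le e(\Phi)$, with two exceptions. For $I_b^*$ we have $\alpha=4+\lfloor b/2\rfloor$ and $e=b+6$. For $III^*$ we have $\alpha=5$ and $e=9$. So $\Phi$ is one of these, $m(\Phi)=\alpha(\Phi)$, $d(\Phi)\ge-2$, and equality holds at each singular point on $\Phi$.

Any $\alpha(\Phi)$ disjoint components include the four components of odd multiplicity, so these are contracted in $X$. A local parameter of $B$ therefore does not change sign near a smooth real point of $X$ on $\Phi$.

There are at least two singular points on $\Phi$, and all are real. Hence $\sigma$ does not reverse an edge of the dual tree, which excludes $A_2^+$. Nor does $\sigma$ reverse the long chain of $III^*$, or the central chain of $I_b^*$ for $b\ge1$: the singular point containing an end of the diagram would then be too large. So $\sigma$ fixes every component of even multiplicity, and it acts trivially on the diagram in the case $III^*$. Let $C$ be an uncontracted component. From the list of singular points we get:
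\begin{itemize}
\item[$(*)$] along the circle $C(\R)$, membership in $M$ changes exactly at the nodes. In particular $C$ contains an even number of nodes.
\end{itemize}

Suppose that $\Phi$ is of type $III^*$. If the component of multiplicity $4$ is not contracted, it contains three nodes. If it is contracted, the singular points are $D_4^-+2A_1$, and each uncontracted component contains one node. Both cases contradict $(*)$.

So $\Phi$ is of type $I_b^*$, with central chain $C_0,\dots,C_b$. Suppose that some $C_i$ is contracted to a node, and take $i$ minimal. Then $i\ge1$, and $C_{i-1}$ contains three nodes if $i=1$ and one node if $i\ge2$. This is again impossible. Hence each of the two ends of $\Phi$ carries $2A_1$, $A_3^+$ or $D_4^-$, and there is no other singular point.

If $b\ge1$ and $C_0$ contains two nodes, call \emph{outer} the arc of $C_0(\R)$ between them which does not meet $C_1$. Do the same for $C_b$. If $b=0$, call outer two opposite arcs among the four. The other smooth real points of $X$ on $\Phi$ are \emph{inner}. On $S$ the local parameter changes sign only across the components of multiplicity one. So the real locus near the inner points lies on one side, and near the outer arcs on the other. By $(*)$, either the inner points are all in $M$ and the outer arcs are not, or the reverse holds.

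If there are four nodes, $M\cap R_\Phi$ is thus exactly the part of $R_\Phi$ on one side. Otherwise there is a point $A_3^+$ or $D_4^-$, and the inner points are in $M$. Only the components of $R_\Phi$ along outer arcs are then outside $M$, and the whole inner side is in $M$. Finally, a point $D_4^-$ contains a real component of multiplicity one, so it has branches on both sides. Without such a point, $m(\Phi)=4$.
\end{proof}

\subsection*{A local inequality}

Call a real fibre \emph{split} if $H_1(\Phi,\Q)$ has a nonzero $\sigma$-invariant class. It is then a multiple of $I_b$, $b\ge0$, and $\sigma$ preserves the orientation of the dual cycle. If it has a real point, $\sigma$ acts trivially on this cycle. So all real singular points on a split fibre are of type $A^-$.

Put $x(\Phi)=e(R_\Phi\cap M)$, and let $c(\Phi)$ be the number of boundary circles of $R_\Phi$ which are not in $M$.

\begin{lem}\label{lem:fibre}
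If $\Phi$ is not split, then $d(\Phi)+x(\Phi)\ge2-c(\Phi)$. If $\Phi$ is split, then $d(\Phi)+x(\Phi)\ge0$; if moreover its multiplicity is odd, every component of $R_\Phi$ appears on both sides.
\end{lem}

\begin{proof}
Let $U\subset\Sigma$ be the smoothing of the preimage of a small invariant disc, and let $l$ be the number of local spheres in $U$. Then $U$ has the homotopy type of $\Phi$, and
$$2e(U/\sigma)=e(\Phi)+e(R_\Phi)+2l .$$
Each local sphere meets at most three bridges of $M$. As in \eqref{eq:arn}, it follows that $b_2(U/\sigma)\ge m(\Phi)+l$. Therefore
$$d(\Phi)+e(R_\Phi)\ge2-2b_1(U/\sigma).$$
If $\Phi$ is not split, the right-hand side is $2$, and $e(R_\Phi)\le x(\Phi)+c(\Phi)$.

If $\Phi$ is split, the right-hand side is $0$. A real circle of a nearby fibre generates the invariant part of the rational $H_1$ of that fibre, so it is nonzero in $H_1(\Phi,\Q)$. Hence no component of $R_\Phi$ is a disc, and $e(R_\Phi)\le x(\Phi)$. A component meeting $\Phi$ in a finite set would be a disc, so every component contains an arc of $\Phi$. If the multiplicity is odd, the local parameter changes sign across this arc.
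\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ell}]
Suppose that $m(M)\ge6p_g+7$. By \eqref{eq:sum}, $\sum d\le-2-12q$, so there is a special fibre.

Cut $B(\R)$ open at the images of the special fibres. By Lemma~\ref{lem:special}, $M$ maps continuously onto a closed arc $J$ of the resulting space, and special fibres occur only at the ends of $J$. Hence $\sum d\ge-4$, so $q=0$ and $B$ has genus $0$. We say that $J$ \emph{closes up} if its two ends are the same point of $B$.

The surface $M$ crosses every fibre over the interior of $J$, so these fibres have odd multiplicity. Call a regular value in the interior of $J$ \emph{mixed} if its real fibre has one circle in $M$ and one outside $M$. Below, sums are taken over the singular fibres, multiple fibres included.

\emph{Case 1: there is a mixed value.} Suppose that $J$ does not close up. Starting from a special end, follow $J$ up to a value in the first interval of mixed values.

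At the end itself $c\le2$, by Lemma~\ref{lem:special}. That lemma also shows that the values next to the end are not mixed, so we meet a further singular fibre. At the last one a circle outside $M$ appears on one side only. This fibre is therefore not split, and has $c=1$. The fibres in between have $c=0$. By Lemma~\ref{lem:fibre}, $\sum(d+x)\ge1$ on this segment.

The part of $M$ over the segment is connected and has one boundary circle, so $\sum x\le1$. Hence $\sum d\ge0$ on the segment. The segments attached to two special ends are disjoint, and all other fibres have $d\ge0$. This is a contradiction.

If $J$ closes up, use the segment through the special fibre which joins the nearest mixed intervals on its two sides. The part of $M$ over it has two boundary circles, so $\sum x\le2$. By Lemma~\ref{lem:special}, at most one side of the special fibre is mixed. If neither is, this fibre has $d+x\ge2$. If one is, it has $d+x\ge1$, and so does the last fibre of the segment on the other side. Again $\sum d\ge0$, a contradiction.

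\emph{Case 2: there is no mixed value.} Then $c=0$ over the interior of $J$ and $c\le2$ at the ends. So $d+x\ge0$ for all fibres over $J$. Moreover $d+x\ge2$ for an interior fibre which is not split, and for the special fibre if $J$ closes up.

On the other hand, over $J$ we have $\sum x=e(M)\le2$ and $\sum d\le-2$. It follows that $M$ is a sphere, the total sum \eqref{eq:sum} is $-2$, $J$ does not close up, and all interior fibres are split. The real singular points of the interior fibres are of type $A^-$ with all their branches in $M$, so they carry no marked point.

Let $\Phi_1,\Phi_2$ be the two ends, with $\Phi_1$ special. Then $m(\Phi_1)=4$, and $m(\Phi_1)+m(\Phi_2)=6\chi+1$ is odd, so $\Phi_2$ is not special. Hence $d(\Phi_1)=-2$, and $d=0$ for every other fibre. Thus $\Phi_1$ is of type $I_0^*$, and $\Phi_2$ is the only other fibre with $e>0$. The monodromy around $\Phi_2$ is then $-1$, so $\Phi_2$ is also of type $I_0^*$. Therefore $\chi=1$ and $p_g=0$. Since $M$ is a sphere, this contradicts Theorem~\ref{teo:four}.
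\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:all}]
In Kodaira dimension $-\infty$ we have $p_g=0$ and $H_1$ is torsion free, so Theorem~\ref{teo:four} applies. Otherwise Lemma~\ref{lem:mmp} reduces the statement to Propositions~\ref{prop:gen} and~\ref{prop:ell}.
\end{proof}

\section{Surfaces with many separating nodes}\label{sec:ex}

We now prove Theorem~\ref{teo:ex}. Consider a family of real cubics $y^2=(x-r_1)(x-r_2)(x-r_3)$ with $r_1\le r_2\le r_3$. A smooth real fibre consists of an oval over $[r_1,r_2]$ and of an unbounded circle.

A simple \emph{upper} collision $r_2=r_3$ gives a node with one branch on the ovals and one on the unbounded circles. Resolving this node connects the two. A simple \emph{lower} collision $r_1=r_2$ gives a node which separates the ovals on one side from those on the other. Finally, in a fibre $I_0^*$ with real components, contracting the four components of multiplicity one gives four nodes, each with one branch on each side. The normalized real locus does not cross such a fibre.

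\subsection*{An Enriques surface}

Let $\tilde S$ be the minimal elliptic surface
$$y^2=x(x+s)(x-s+2)\qquad\text{over the conic}\qquad u^2=(s+1)(s+2).$$
It has six fibres $I_2$, over $s=0,1,2$, and two fibres $I_0^*$ with real components, over $s=\infty$. So it is a K3 surface.

Following a construction of Kond\=o \cite{Kon86}, let $\tau$ be the composition of $u\mapsto-u$ with the translation by the $2$-torsion section $(x,y)=(-s,0)$. The fibres over $u=0$ are smooth, so $\tau$ is a real involution without fixed points. At $s=-1$ the section passes through the largest root, so $\tau$ preserves each real circle of that fibre.

Let $\Gamma$ be the real arc $-1\le s\le+\infty$, $u\ge0$. On $\Gamma$ the collisions at $s=0,1,2$ are upper, lower and upper. Over $\Gamma$, contract the curves resolving the nodes at $s=0$ and $s=1$, and the four components of multiplicity one at $s=\infty$. Contract also their images under $\tau$. The quotient by $\tau$ is an Enriques surface $X$ with six nodes.

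The node at $s=2$ is resolved, so the normalized real locus over $\Gamma$ has two components. One is formed by the ovals with $-1\le s\le1$, and the other is the rest. Their images are two distinct components of $\overline{X(\R)}$; let $M$ be the second. Each of the six nodes has exactly one branch on $M$.

\subsection*{Elliptic surfaces with $p_g=n\ge1$}

We use the Riemann existence theorem, in the spirit of \cite{Or03}. Triangulate a polygon with $n+1$ sides by diagonals (for $n=1$, take a segment with two sides), and attach a triangle to each side. The new polygon has $2n$ triangles. Its vertices are alternately \emph{old} and \emph{new}. A new vertex lies on one triangle, so the old vertices have $5n-1$ incidences with triangles in total. Fix an old vertex $p$ lying on $\nu$ triangles, where $\nu=2$ if $n=1$ and $\nu=3$ if $n\ge2$.

Label the vertices by $0,1,\infty$ so that each triangle has all three labels. Double the polygon along its boundary and map the triangles alternately onto the two half-planes. This gives a real rational function $a/b$, where $a,b$ are binary forms of degree $2n$. The preimages of $0,1,\infty$ are the vertices, and the multiplicity at a vertex is its number of triangles in the polygon.

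Consider the cubic $x(x-a)(x-b)$. Along each side of the polygon the middle root travels from one of the other roots to the other one. So upper and lower collisions alternate. Changing $(a,b)$ into $(-a,-b)$ if necessary, we may assume that the old vertices give the upper collisions.

Near an old vertex the function is $\pm z^j$ in suitable real local coordinates. Replace $z^j$ by a nearby real polynomial with $j$ simple real roots. By the Riemann existence theorem the result is again a real rational function of degree $2n$. We now have $5n-1$ simple upper collisions and $n+1$ simple lower collisions.

Choose two real points between two consecutive collisions coming from $p$. Let $g$ be a quadratic form vanishing at these points and positive on the arc $\Gamma$ between them which contains all the collisions. The minimal elliptic surface
$$g\,y^2=x(x-a)(x-b)$$
has $6n$ fibres $I_2$ and two fibres $I_0^*$. So $p_g=n$, and it is a K3 surface for $n=1$.

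Let $X$ be obtained by contracting
\begin{itemize}
\item the eight components of multiplicity one in the fibres $I_0^*$;
\item the curves resolving the $5n-1-\nu$ upper nodes which do not come from $p$;
\item the curves resolving the first and the last lower node on $\Gamma$.
\end{itemize}
Let $M$ be the component containing the unbounded circles over $\Gamma$. Before the first lower collision, and after the last one, the ovals are connected to $M$ through a resolved node. Between these two collisions they form another component. So every node of $X$ has exactly one branch on $M$, and $m(M)=5n+9-\nu$. This is $12$ for $n=1$ and $5n+6$ for $n\ge2$. \qed

\section{Real threefolds fibred by rational curves}\label{sec:3fold}

This section proves Corollary~\ref{cor:three}. The passage from threefolds to surfaces is due to Koll\'ar \cite[Cor.~6.8, Th.~8.1]{Ko99}; see also \cite[Section~3]{CM08} and \cite[Section~6]{CM09}. It rests on the minimal model program over $X$ and does not use the rationality of $X$. We state it in the form we need.

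\begin{prop}[Koll\'ar]\label{prop:kollar}
Let $W\to X$ and $N$ be as in the Introduction, with $k(N)>0$ and with a suitable choice of the Seifert fibration if $N'$ is Seifert fibred. There are a real Du Val surface $X^*$ birational to $X$, a component $M$ of $\overline{X^*(\R)}$, and distinct points $x_1,\dots,x_{k(N)}\in\PPP_{X^*}$, such that $x_l$ is of type $A^+_{n_l-1}$ and has a branch on $M$.
\end{prop}

The choice of the fibration does not matter for us. A Seifert fibration with hyperbolic base orbifold is unique \cite{Sc83}, and any other Seifert fibration satisfies $\sum(1-1/n_l)\le2$.

\begin{proof}[Proof of Corollary~\ref{cor:three}]
The general fibre is a rational curve, so $h^{2,0}(W)=p_g(X^*)$, and $W(\C)$ and $X^*(\C)$ have the same fundamental group \cite[Theorem~5.2]{Ko93}. We have $k(N)\le m(M)$. A point $x_l$ contributes $1-1/n_l$ to the sum in Theorem~\ref{teo:four} if it has one branch on $M$, and it contributes $1$ if it has two. So the upper bounds follow from Theorems~\ref{teo:four} and~\ref{teo:all}.

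For the examples we use a variant of the tangent bundle construction of \cite{CM09}. Let $(X,M)$ be as in Theorem~\ref{teo:ex}, and view $X$ as an orbifold. A node is $\C^2/\pm1$, with real locus $(\R^2\cup i\R^2)/\pm1$, and we may assume that $\R^2$ gives the branch on $M$. The invariant tensor $dz_1^2+dz_2^2$ is positive definite on $\R^2$ and negative definite on $i\R^2$.

Take an affine real open set $U\supset X(\R)$, and generators on $U$ of the reflexive hull of $\operatorname{Sym}^2\Omega^1_X$. A partition of unity gives a combination of them, with continuous coefficients on $X(\R)$, which is positive definite on $M$ and negative definite on the other components. Approximating the coefficients by regular functions gives an algebraic tensor $\gamma$ with the same property. Shrink $U$ around $X(\R)$ so that $\gamma$ is nondegenerate.

Let $W_0\to U$ be the variety given in the orbifold charts by the conics $\gamma(\xi,\xi)=\zeta^2$ in $\PP(T_X\oplus\hol)$. Over a node it has two singular points, at $\zeta=0$, and they are not real. So $W_0$ is smooth along its real locus. This locus is the unit tangent bundle $N$ of the orbifold $M$, which is compact and orientable. Any smooth projective model $W\to X$ which is isomorphic to $W_0$ near $N$ therefore has $W(\R)=N$.

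The manifold $N$ is Seifert fibred over $M$ with $m(M)\ge6$ fibres of multiplicity $2$. Its base orbifold is hyperbolic, so $N$ is aspherical, $N'=N$, and $k(N)=m(M)$.
\end{proof}

\begin{thebibliography}{LRS15}

\bibitem[Be80]{Be80} A. Beauville, \emph{Sur le nombre maximum de points doubles d'une surface dans $\PP^3$ $(\mu(5)=31)$}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers 1979, Sijthoff \& Noordhoff, 1980, 207--215.

\bibitem[CM08]{CM08} F. Catanese, F. Mangolte, \emph{Real singular Del Pezzo surfaces and 3-folds fibred by rational curves, I}, Michigan Math. J. 56 (2008), 357--373.

\bibitem[CM09]{CM09} F. Catanese, F. Mangolte, \emph{Real singular Del Pezzo surfaces and 3-folds fibred by rational curves, II}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 42 (2009), 531--557.

\bibitem[DK00]{DK00} A. Degtyarev, V. Kharlamov, \emph{Topological properties of real algebraic varieties: du c\^ot\'e de chez Rokhlin}, Russian Math. Surveys 55 (2000), 735--814.

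\bibitem[Do87]{Do87} S. K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J. Differential Geom. 26 (1987), 397--428.

\bibitem[Fi99]{Fi99} S. Finashin, \emph{Complex intersections of real cycles in real algebraic varieties and generalized Arnold--Viro inequalities}, arXiv:math/9902022.

\bibitem[FK21]{FK21} S. Finashin, V. Kharlamov, \emph{Two kinds of real lines on real del Pezzo surfaces of degree 1}, Selecta Math. 27 (2021).

\bibitem[Ho76]{Ho76} E. Horikawa, \emph{Algebraic surfaces of general type with small $c_1^2$, I}, Ann. of Math. 104 (1976), 357--387.

\bibitem[Ko93]{Ko93} J. Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. 113 (1993), 177--215.

\bibitem[Ko99]{Ko99} J. Koll\'ar, \emph{Real algebraic threefolds III. Conic bundles}, J. Math. Sci. (New York) 94 (1999), 996--1020.

\bibitem[Kon86]{Kon86} S. Kond\=o, \emph{Enriques surfaces with finite automorphism groups}, Japan. J. Math. 12 (1986), 191--282.

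\bibitem[LRS15]{LRS15} A. S. Levine, D. Ruberman, S. Strle, \emph{Nonorientable surfaces in homology cobordisms}, with an appendix by I. M. Gessel, Geom. Topol. 19 (2015), 439--494.

\bibitem[MP07]{MP07} M. Mendes Lopes, R. Pardini, \emph{On the algebraic fundamental group of surfaces with $K^2\le3\chi$}, J. Differential Geom. 77 (2007), 189--199.

\bibitem[Mi84]{Mi84} Y. Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. 268 (1984), 159--171.

\bibitem[Or03]{Or03} S. Yu. Orevkov, \emph{Riemann existence theorem and construction of real algebraic curves}, Ann. Fac. Sci. Toulouse Math. (6) 12 (2003), 517--531.

\bibitem[OS03]{OS03} P. Ozsv\'ath, Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003), 179--261.

\bibitem[Pa05]{Pa05} R. Pardini, \emph{The Severi inequality $K^2\ge4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. 159 (2005), 669--672.

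\bibitem[Sc83]{Sc83} P. Scott, \emph{The geometries of 3-manifolds}, Bull. London Math. Soc. 15 (1983), 401--487.

\bibitem[Xi87]{Xi87} G. Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. 276 (1987), 449--466.

\end{thebibliography}

\end{document}
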